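\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ST}{\quad\text{s.t.}\quad}

\begin{document}

\begin{center}
{\bf Convergence of the Scholtes Regularization to Strongly Stationary Points without Strict Complementarity, with an Application in Sparse Optimization}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Scholtes regularization of mathematical programs with complementarity constraints. It has been known since 2001 that, under the linear independence constraint qualification, limits of its second-order points are M-stationary, and that they are strongly stationary if upper level strict complementarity holds as well. We prove that this last assumption can be dropped when the data are real analytic or, more generally, twice continuously differentiable and definable in a polynomially bounded o-minimal structure. The multipliers then stay bounded, and the limit has no feasible direction of first-order descent. The subproblems may be solved inexactly, and vanishing and switching constraints are covered too.

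As an application, we obtain a regularization of cardinality-constrained problems whose limits are B-stationary for the original problem, and are local minimizers in the convex case. Examples show that the main result fails for $C^\infty$ data, in every o-minimal structure that is not polynomially bounded, for larger tolerances, and under the Mangasarian--Fromovitz condition. It also fails for the usual smoothing and penalty methods, even with convex quadratic data.
\end{abstract}

\section{Introduction}

Mathematical programs with complementarity constraints (MPCCs) arise in bilevel optimization, in equilibrium modeling and in the control of nonsmooth systems, see Luo et al.\ \cite{LPR}. A local method for such a problem should return a B-stationary point, i.e.\ a point with no feasible direction of first-order descent. Under the linear independence condition MPCC-LICQ, these are exactly the strongly (S-) stationary points, cf.\ Scheel and Scholtes \cite{SS}. The weaker C- and M-stationary points may admit obvious descent directions, as stressed by Leyffer and Munson \cite{LM}.

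The regularization of Scholtes \cite{Sch} replaces $G_i(x)H_i(x)=0$ by $G_i(x)H_i(x)\le t$ and lets $t$ tend to zero. It remains one of the most successful methods in numerical comparisons \cite{HKS,NPD}. Scholtes proved under MPCC-LICQ that limits of KKT points are C-stationary, that limits of second-order points are M-stationary, and that the latter are B-stationary if upper level strict complementarity (ULSC) holds. ULSC is generic \cite{SSt}. However, it is violated at every M-stationary point that is not S-stationary, so it excludes the difficulty by assumption.

Other smooth approximations need similar hypotheses to reach B-stationarity. We refer to Fukushima and Pang \cite{FP} for smoothing, to Hu and Ralph \cite{HR} for penalization, and to \cite{LF,SU,KS,LS3} for other regularizations. These works use ULSC or conditions on the iterates, such as asymptotic weak nondegeneracy. The finer results on the Scholtes method by Ralph and Wright \cite{RW} and by L\"ammel and Shikhman \cite{LS2} assume an S-stationary or a nondegenerate limit from the outset. B-stationarity without ULSC has instead been obtained by algorithms that search the branches of the feasible set. Recent ones are due to Nurkanovi\'c and Leyffer \cite{NL}, Hu et al.\ \cite{HLZZ}, and Birgin and Mart\'inez \cite{BM2}. Current accounts still list ULSC as a requirement of the Scholtes method \cite{HLZZ,LS3}. To our knowledge it has not been decided whether the method needs it.

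This paper answers the question. Our argument has a parallel in the work of Branda, Bucher, \v{C}ervinka and Schwartz \cite{BBCS} on the continuous reformulation of cardinality constraints. There the Scholtes regularization does better than MPCC theory predicts. All relaxed pairs draw on one budget constraint, and the single multiplier of that constraint ties their multipliers together. An index that would spoil S-stationarity is then excluded by comparing it with the others along the approach to the limit. A general MPCC has no budget constraint, but the regularization supplies a substitute, because all products share the bound $t$. The multiplier of this common bound is the sum $\delta$ of the individual multipliers. We show that along a curve of second-order points
\[
   t\,\delta'(t)\ \ge\ -O(1)-o(\delta(t)).
\]
This rules out growth of $\delta$ like a negative power of $t$. For analytic data, no other kind of growth can occur.

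Consequently, for analytic or $C^2$ semialgebraic data and under MPCC-LICQ, the unmodified Scholtes method has bounded multipliers and S-stationary limits. Neither strict complementarity nor a second-order sufficient condition is needed. Among o-minimal structures, this holds exactly for the polynomially bounded ones. Our proof also covers the corresponding regularizations of vanishing constraints \cite{IS} and switching constraints \cite{KMS}. We then combine it with the multiplier identity of \cite{BBCS} to reach B-stationary points of cardinality-constrained problems.

Section~\ref{sec:background} collects the stationarity concepts and the facts from o-minimal geometry that we use. Section~\ref{sec:scholtes} contains the main theorem, and Section~\ref{sec:cc} the application to sparse optimization. In Section~\ref{sec:examples} we test the assumptions and compare the method with other approaches.

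We write $e$ for the vector of ones and $e_i$ for the unit vectors. For a function $a$ of $t>0$ we put $Da:=t\,a'(t)$. The symbols $O$ and $o$ refer to $t\downarrow0$ or $k\to\infty$. In particular, $a=O(b)$ forces $a=0$ wherever $b=0$.

\section{Complementarity Constrained Problems and Tame Data}\label{sec:background}

This section fixes the problem class and recalls the result that we improve. It ends with two properties of definable functions.

Let $f,G_i,H_i:\R^n\to\R$ ($i=1,\dots,q$) and the vector functions $g,h$ be twice continuously differentiable. Each pair $(G_i,H_i)$ carries some of the following four constraints:
\[
   -G_i\le0,\quad -H_i\le0\quad\text{(sign)},\qquad\quad
   G_iH_i\le0,\quad -G_iH_i\le0\quad\text{(product)}.
\]
The first three give a complementarity constraint, the second and third a vanishing constraint, and the last two a switching constraint. We list the chosen constraints together with $g\le0$ as $c_j\le0$, $j\in J$, and consider
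\begin{equation}\label{P}
   \min_x f(x)\ST c_j(x)\le0\ \ (j\in J),\qquad h(x)=0 .
\end{equation}

\begin{definition}
A feasible point $x^*$ of \eqref{P} is
\begin{itemize}
\item[(a)] \emph{B-stationary} if $\nabla f(x^*)^\top d\ge0$ for all $d$ in the Bouligand tangent cone of the feasible set at $x^*$;
\item[(b)] \emph{S-stationary} if it is a KKT point of \eqref{P}.
\end{itemize}
\end{definition}

The tangent cone lies in the linearized cone, so (b) implies (a). For an MPCC, (b) agrees with the usual definition \cite{FK}. That definition asks for multipliers with
\[
   \nabla f+\sum_{g_j=0}\lambda_j\nabla g_j+\sum_j\mu_j\nabla h_j-\sum_{G_i=0}\gamma_i^G\nabla G_i-\sum_{H_i=0}\gamma_i^H\nabla H_i=0,\qquad\lambda\ge0,
\]
at $x^*$, and with $\gamma_i^G,\gamma_i^H\ge0$ whenever $G_i(x^*)=H_i(x^*)=0$. For these biactive indices, M-stationarity only requires that both multipliers be positive or that one of them vanish. ULSC requires that neither vanish.

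\begin{definition}
A feasible point $x^*$ of \eqref{P} satisfies \emph{MPCC-LICQ} if the gradients at $x^*$ of all those functions $g_j,h_j,G_i,H_i$ that vanish at $x^*$ are linearly independent.
\end{definition}

For vanishing and switching constraints this is the customary tailored LICQ. The following is the known result for complementarity constraints.

\begin{theorem}[Scholtes \cite{Sch}]\label{thm:old}
Let $t_k\downarrow0$. Let $x^k\to x^*$ be KKT points of the regularized problems that satisfy the second-order necessary condition, and let MPCC-LICQ hold at $x^*$. Then $x^*$ is M-stationary. If ULSC holds, then $x^*$ is B-stationary.
\end{theorem}

An \emph{o-minimal structure} on the real field is a family of subsets of the spaces $\R^n$, called definable sets. It contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its members in $\R$ are the finite unions of points and intervals. A function is definable if its graph is. Derivatives of definable functions are definable, and so are sets described from definable ones by first-order formulas. The structure is \emph{polynomially bounded} if every definable function $\R\to\R$ grows at most polynomially at infinity. See van den Dries and Miller \cite{DM} for these notions.

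\begin{definition}
The data of a problem are \emph{tame at $x^*$} if their restrictions to some open ball $U$ around $x^*$ are $C^2$ and definable in one polynomially bounded o-minimal structure.
\end{definition}

The globally subanalytic sets form such a structure \cite{DM}. Hence the data are tame at $x^*$ if each function is real analytic near $x^*$, or is $C^2$ and semialgebraic. Since the condition is local, it allows $\exp$, $\log$, $\sin$ and roots at all points where they are analytic.

\begin{lemma}\label{lem:tame}
The following holds in a polynomially bounded o-minimal structure.
\begin{itemize}
\item[(a)] A definable function $a:(0,t_0)\to\R$ is $C^1$ near $0$. Either it vanishes identically near $0$, or there are $C\ne0$ and $\beta\in\R$ with
\[
   a=(C+o(1))\,t^\beta,\qquad Da=(\beta+o(1))\,a .
\]
In particular $Da=O(|a|)$, and $Da=o(1)$ if $a$ is bounded.
\item[(b)] Let $\Sigma\subseteq(0,\infty)\times\R^N$ and $\omega:\Sigma\to[0,\infty)$ be definable. Suppose there are $(t_k,z^k)\in\Sigma$ with $t_k\to0$ and $\omega(t_k,z^k)\to0$. Then there is a definable $C^1$ curve $z:(0,t_0)\to\R^N$ with $(t,z(t))\in\Sigma$ and $\omega(t,z(t))\to0$ as $t\downarrow0$.
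\end{itemize}
\end{lemma}

\begin{proof}
By the monotonicity theorem, a definable function of $t$ is $C^1$ near $0$ and has a limit in $[-\infty,\infty]$. The expansion of $a$ is part of Miller's growth dichotomy. Both results, and the definable choice used below, are in \cite[Section~4]{DM}. The definable function $Da/a$ has a limit. By l'H\^opital's rule, this limit equals $\lim\log|a|/\log t=\beta$.

For (b), the projection of $\Sigma$ to the $t$-axis is definable and accumulates at $0$, so it contains an interval $(0,t_0)$. The definable function $m(t)=\inf\{\omega(t,z)\mid(t,z)\in\Sigma\}$ has a limit at $0$, and this limit is zero. Definable choice gives a curve with $\omega(t,z(t))\le m(t)+t$, which is $C^1$ near $0$.
\end{proof}

\section{Properties of the Scholtes Regularization}\label{sec:scholtes}

We now introduce the regularized problems, say what it means to solve them approximately, and analyze the limits.

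Put $\pi_j=1$ for product constraints and $\pi_j=0$ for all other $j\in J$. For $t>0$ the Scholtes regularization of \eqref{P} is
\[
   \text{NLP}(t):\qquad\min_x f(x)\ST c_j(x)\le\pi_jt\ \ (j\in J),\qquad h(x)=0 .
\]
We write $L(x,\nu,\mu)=f(x)+\nu^\top c(x)+\mu^\top h(x)$.

\begin{definition}\label{def:sop}
Let $\varepsilon,\rho\ge0$. A point $x$ is an \emph{$(\varepsilon,\rho)$-second-order point} of \textnormal{NLP}$(t)$ with multipliers $\nu\ge0$, $\mu$ and slacks $s\ge0$ if
\begin{itemize}
\item[(a)] $\|\nabla_xL(x,\nu,\mu)\|\le\varepsilon$ and $\nu_js_j\le\varepsilon$ for all $j\in J$;
\item[(b)] $\|h(x)\|\le\rho$ and $|c_j(x)+s_j-\pi_jt|\le\rho$ for all $j\in J$;
\item[(c)] $d^\top\nabla^2_{xx}L(x,\nu,\mu)\,d\ge-\varepsilon(\|d\|^2+\|w\|^2)$ for all $d,w$ with $\nabla h(x)^\top d=0$ and $\nabla c_j(x)^\top d=s_jw_j$ for all $j\in J$.
\end{itemize}
For $\varepsilon=\rho=0$ we speak of a \emph{second-order point}.
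\end{definition}

A second-order point is thus a KKT point at which the Hessian of the Lagrangian is positive semidefinite on the null space of all active gradients. An active-set solver can set $s_j=0$ for the constraints it treats as active. A second-order point of the logarithmic barrier problem with parameter $\varepsilon$ satisfies the definition with $\rho=0$ and $\nu_j=\varepsilon/s_j$. Similar scaled conditions are used by Haeser et al.\ \cite{HLY}. The next theorem therefore allows a barrier parameter proportional to $t$, a coupling used for example in \cite{RB}.

\begin{theorem}\label{thm:main}
Let $t_k\downarrow0$, $\varepsilon_k=O(t_k)$ and $\rho_k=o(t_k)$. Let $x^k$ be $(\varepsilon_k,\rho_k)$-second-order points of \textnormal{NLP}$(t_k)$ with multipliers $(\nu^k,\mu^k)$, and let $x^k\to x^*$. Suppose that the data are tame at $x^*$ and that MPCC-LICQ holds there. Then $(\nu^k,\mu^k)$ is bounded, and $x^*$ is S-stationary and hence B-stationary for \eqref{P}.
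\end{theorem}

We repeatedly use the following fact. If a family of vectors converges to a linearly independent family, then the associated matrices have uniformly bounded pseudoinverses near the limit.

\begin{proof}
The point $x^*$ is feasible by Definition~\ref{def:sop}(b). If the multipliers are bounded, we can pass to the limit along a subsequence in Definition~\ref{def:sop}(a), where $s^k_j\to-c_j(x^*)$. This gives the KKT conditions of \eqref{P}. So assume that the multipliers are unbounded.

\smallskip\noindent
\emph{Reduction to a curve:}
Choose $K$ with $\varepsilon_k\le Kt_k$. Let $\Sigma$ consist of all $(t,\rho,x,\nu,\mu,s)$ such that $x\in U$ is a $(Kt,\rho)$-second-order point of NLP$(t)$ with multipliers $\nu,\mu$ and slacks $s$. This set is definable. Apply Lemma~\ref{lem:tame}(b) with
\[
   \omega=\|x-x^*\|+\frac{\rho}{t}+\frac{1}{1+\|(\nu,\mu)\|}.
\]
We obtain a definable curve in $\Sigma$, parametrized by $t$, with $x\to x^*$, $\rho=o(t)$ and $\|(\nu,\mu)\|\to\infty$. From now on all quantities are evaluated along this curve for small $t$. Put
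\[
   R:=\nabla_xL,\qquad W:=\nabla^2_{xx}L,\qquad r_j:=c_j+s_j-\pi_jt .
\]
Definition~\ref{def:sop} and Lemma~\ref{lem:tame}(a) give
\begin{equation}\label{res}
   R,\ DR=O(t),\qquad r_j,\ Dr_j,\ h,\ Dh=o(t),\qquad \nu_js_j=O(t).
\end{equation}
The problem class is symmetric in $G_i$ and $H_i$, so we may assume $|H_i|\le|G_i|$ for every $i$. We call $j\in J$ \emph{active} if $c_j(x^*)=0$. For every other $j$, the slack $s_j$ has a positive limit.

\smallskip\noindent
\emph{Tight constraints:}
Call a product constraint $j$ \emph{tight} if $s_j=o(t)$. If it is not tight, then $t=O(s_j)$, because $s_j/t$ has a limit. Let $T$ be the set of pairs that have a tight constraint. For $i\in T$ this constraint is unique. We write it as $c_j=\sigma_iG_iH_i$ with $\sigma_i=\pm1$, and denote its multiplier by $\xi_i$. Then $\sigma_iG_iH_i=(1+o(1))t$. Since $G_i$ is bounded and $|H_i|\le|G_i|$, it follows that
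\begin{equation}\label{tight}
   H_i=O(\sqrt t),\qquad t=O(|H_i|),\qquad t=O(|G_i|)\qquad(i\in T).
\end{equation}
By \eqref{res} and \eqref{tight}, the slack of a sign constraint of such a pair is $(1+o(1))G_i$ or $(1+o(1))H_i$, respectively.

Let $M\subseteq J$ consist of the active constraints from $g$, the active sign constraints of the pairs $i\notin T$, and the tight constraints. The above shows that
\begin{equation}\label{loose}
   t=O(s_j),\quad\text{and hence}\quad\nu_j=O(1),\qquad\text{for all }j\notin M .
\end{equation}

\smallskip\noindent
\emph{Only the multipliers $\xi_i$ can be unbounded:}
Consider the family
\begin{equation}\label{family}
\begin{gathered}
   \nabla g_j\ \ (g_j(x^*)=0),\qquad \nabla h_j\ \ (\text{all }j),\qquad \nabla G_i\ \ (G_i(x^*)=0),\\
   \nabla H_i\ \ (H_i(x^*)=0,\ i\notin T),\qquad v_i:=\nabla H_i+\frac{H_i}{G_i}\nabla G_i\ \ (i\in T).
\end{gathered}
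\end{equation}
For $i\in T$ we have $H_i(x^*)=0$. The quotient $H_i/G_i$ has a limit in $[-1,1]$, and this limit is zero unless $G_i(x^*)=0$. By MPCC-LICQ, \eqref{family} therefore converges to a linearly independent family.

The gradients $\nabla c_j$, $j\in M$, are multiples of distinct members of \eqref{family}. The factor is $\sigma_iG_i$ for a tight constraint and $\pm1$ otherwise. By \eqref{res} and \eqref{loose},
\[
   \sum_{j\in M}\nu_j\nabla c_j+\sum_j\mu_j\nabla h_j=O(1).
\]
Thus $\mu$ is bounded, $\nu_j$ is bounded unless $j$ is tight, and $\xi_iG_i=O(1)$ for $i\in T$. It follows that
\[
   \delta:=\sum_{i\in T}\xi_i\ \longrightarrow\ \infty
\]
and
\begin{equation}\label{hess}
   W=O(1)+\sum_{i\in T}\sigma_i\xi_i\big(\nabla G_i\nabla H_i^\top+\nabla H_i\nabla G_i^\top\big).
\end{equation}

\smallskip\noindent
\emph{A short vector that absorbs the change of $t$:}
Let $p$ be the solution of least norm of
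\begin{equation}\label{p}
   \nabla h_j^\top p=Dh_j\ \ (\text{all }j),\qquad\nabla c_j^\top p=\pi_jt+Dr_j\ \ (j\in M)
\end{equation}
that is orthogonal to all remaining members of \eqref{family}. These conditions prescribe the inner product of $p$ with each member of \eqref{family}. The prescribed values are $o(t)$, except that $v_i^\top p=O(t/|G_i|)=O(|H_i|)$ for $i\in T$. Hence $p$ exists, and $p=O(\sqrt t)$ by \eqref{tight}.

For each $i\in T$ one of two cases holds. Either $G_i(x^*)=0$, and then $\nabla G_i^\top p=0$. Or $G_i(x^*)\ne0$, and then $\xi_i=O(1)$. So \eqref{hess} yields
\begin{equation}\label{pWp}
   p^\top Wp=O(\|p\|^2)=O(t).
\end{equation}
Next we claim that
\begin{equation}\label{claim}
   \nabla c_j^\top p=O(s_j)\qquad\text{for all }j\notin M .
\end{equation}
This is clear if $j$ is not active. Four kinds of active constraints remain.
\begin{itemize}
\item If $c_j=-G_i$ with $i\in T$, then $\nabla c_j^\top p=0$.
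\item If $c_j=-H_i$ with $i\in T$, then in both cases above
\[
   \nabla H_i^\top p=v_i^\top p-\frac{H_i}{G_i}\nabla G_i^\top p=O(|H_i|)=O(s_j).
\]
\item If $c_j=-\sigma_iG_iH_i$ with $i\in T$, then $\nabla c_j^\top p=O(t)=O(s_j)$ by \eqref{p} and \eqref{loose}.
\item If $c_j=\pm G_iH_i$ with $i\notin T$, then $H_i(x^*)=0$, and so $\nabla H_i^\top p=o(t)$. If $G_i(x^*)=0$, then also $\nabla G_i^\top p=o(t)$. Otherwise $H_i=O(|c_j|)=O(t+s_j)$. In either case $G_i\nabla H_i^\top p+H_i\nabla G_i^\top p=O(s_j)$ by \eqref{loose}.
\end{itemize}

\smallskip\noindent
\emph{A direction of negative curvature:}
Put $u:=Dx$ and $d:=u-p$. Both vectors are bounded. Differentiating along the curve gives
\begin{equation}\label{u}
   \nabla h_j^\top u=Dh_j,\qquad\nabla c_j^\top u=\pi_jt+Dr_j-Ds_j .
\end{equation}
Thus $\nabla h^\top d=0$, and $\nabla c_j^\top d=-Ds_j=O(s_j)$ for $j\in M$. For $j\notin M$, both $\nabla c_j^\top u$ and $\nabla c_j^\top p$ are $O(s_j)$ by \eqref{loose} and \eqref{claim}. So Definition~\ref{def:sop}(c) applies to $d$ with a bounded $w$, and
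\begin{equation}\label{lower}
   d^\top Wd\ge-O(t).
\end{equation}

We now compute the left-hand side. Differentiating $R$ gives
\[
   Wu=DR-\sum_{j\in J}D\nu_j\,\nabla c_j-\sum_jD\mu_j\,\nabla h_j .
\]
Put $z:=u-2p$, so that $d^\top Wd=z^\top Wu+p^\top Wp$. Here $z^\top DR=O(t)$ and $\nabla h_j^\top z=-Dh_j=o(t)$, and $D\mu$ is bounded. With \eqref{pWp} we obtain
\[
   d^\top Wd=-\sum_{j\in J}D\nu_j\,\nabla c_j^\top z+O(t).
\]
Recall that $D\nu_j=O(\nu_j)$. For $j\notin M$ the $j$-th term is $O(\nu_js_j)=O(t)$. For $j\in M$, \eqref{p} and \eqref{u} give
\[
   -D\nu_j\,\nabla c_j^\top z=D\nu_j\,(\pi_jt+Dr_j+Ds_j)=\pi_jt\,D\nu_j+o(t\nu_j)+O(t).
\]
If $j\in M$ is not tight, then $\pi_j=0$ and $\nu_j=O(1)$, so this is $O(t)$. Summing over $j$, we arrive at
\begin{equation}\label{key}
   d^\top Wd=t\,D\delta+o(t\delta)+O(t).
\end{equation}
Since $\delta\to\infty$, Lemma~\ref{lem:tame}(a) gives $D\delta=(\beta+o(1))\delta$ with $\beta<0$. Hence $d^\top Wd/t\to-\infty$, which contradicts \eqref{lower}.
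\end{proof}

The usual proofs of Theorem~\ref{thm:old} test the second-order condition with a direction built from one offending pair. This succeeds if both limiting multipliers of the pair are negative. If one of them is zero, the curvature contributed by that pair may tend to zero and be hidden by bounded terms. The direction $d$ above moves all pairs at once, and \eqref{key} involves only the sum of their multipliers. If NLP$(t)$ is written with $\pm G_iH_i\le\tau$ and one further constraint $\tau\le t$, then $\delta$ is the multiplier of that constraint.

The idea of controlling all pairs through one shared multiplier also appears in \cite{BBCS}, whose authors credit Adam and Branda \cite{AB} for the use of the active budget constraint. Differentiation along definable curves is a standard device, see e.g.\ Kurdyka \cite{Ku}. Formula \eqref{key} is related to the classical second-order upper estimates of value functions \cite{BS}. The choice of $p$ is what makes the error term in \eqref{key} small enough.

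The theorem applies in particular to local minimizers, and it yields a rate for the objective values.

\begin{corollary}\label{cor:main}
Let $x^*$ be feasible for \eqref{P}, let the data be tame at $x^*$, and let MPCC-LICQ hold there.
\begin{itemize}
\item[(a)] If local minimizers $x^k$ of \textnormal{NLP}$(t_k)$ converge to $x^*$ for $t_k\downarrow0$, then $x^*$ is S-stationary.
\item[(b)] Every sequence as in Theorem~\ref{thm:main} satisfies $|f(x^k)-f(x^*)|=O(t_k)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) At $x^k$, the constraints of a pair that hold with equality are either sign constraints only or a single product constraint. Pass to a subsequence on which these sets are fixed and $|H_i|\le|G_i|$ after renaming. We may also assume that $H_i/G_i$ converges for the pairs of the second kind. For large $k$, the corresponding gradients are nonzero multiples of distinct members of a family \eqref{family}. So LICQ holds for NLP$(t_k)$ at $x^k$, and $x^k$ is a second-order point.

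(b) Suppose not. Restrict $\Sigma$ by the bound on the multipliers from Theorem~\ref{thm:main}, and replace the last term of $\omega$ by $t/(t+|f(x)-f(x^*)|)$. We obtain a definable curve with bounded multipliers, $x\to x^*$ and $|f(x)-f(x^*)|/t\to\infty$, along which \eqref{res} and \eqref{u} hold. But then
\[
   Df=R^\top u-\sum_{j\in J}\nu_j(\pi_jt+Dr_j-Ds_j)-\sum_j\mu_jDh_j=O(t).
\]
So $t\mapsto f(x(t))$ has a bounded derivative, a contradiction.
\end{proof}

\section{B-Stationary Points of Cardinality-Constrained Problems}\label{sec:cc}

In this section we apply the curve argument to a problem that has an explicit budget constraint. Given an integer $1\le\kappa<n$ and a set $N\subseteq\{1,\dots,n\}$, consider
\begin{equation}\label{CC}
   \min_xf(x)\ST g(x)\le0,\quad h(x)=0,\quad x_i\ge0\ \ (i\in N),\quad\|x\|_0\le\kappa,
\end{equation}
where $\|x\|_0$ counts the nonzero components of $x$. Put $I_g=\{j\mid g_j(x^*)=0\}$ and $I_0=\{i\mid x_i^*=0\}$. We say that \emph{CC-LICQ} holds at $x^*$ if $\nabla g_j(x^*)$ ($j\in I_g$), $\nabla h_j(x^*)$ (all $j$) and $e_i$ ($i\in I_0$) are linearly independent.

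Burdakov et al.\ \cite{BKS} model the last constraint by $x_iy_i=0$, $0\le y\le e$ and $e^\top y\ge n-\kappa$. The relaxation $|x_i|y_i\le t$ is analyzed in \cite{BBCS,BuS,LS1}. By \cite{BBCS}, its limits are S-stationary for the problem in $(x,y)$. If $\|x^*\|_0<\kappa$, this does not imply B-stationarity for \eqref{CC}, cf.\ \cite{BM1}. Example~\ref{ex:cc} shows that even local minimizers of this relaxation can have such a limit. We therefore replace the bound $t$ by $t(1-y_i)$:
\[
\begin{aligned}
   \text{CC}(t):\qquad\min_{x,y}\ f(x)\ST& g(x)\le0,\quad h(x)=0,\quad x_i\ge0\ \ (i\in N),\\
   & y_i(t+x_i)\le t\ \ (\text{all }i),\quad y_i(t-x_i)\le t\ \ (i\notin N),\\
   & y\ge0,\quad e^\top y\ge n-\kappa .
\end{aligned}
\]
The middle line says $y_i\le t/(t+|x_i|)$. Eliminating $y$ gives $\sum_i|x_i|/(t+|x_i|)\le\kappa$, and the left-hand side is a well-known surrogate for $\|x\|_0$ \cite{GR}. Birgin and Mart\'inez \cite{BM2} reach B-stationary points of \eqref{CC} under a linear independence condition by explicitly swapping variables. The next result shows that for tame data smooth subproblems suffice.

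\begin{theorem}\label{thm:cc}
Let $t_k\downarrow0$, let $(x^k,y^k)$ be second-order points of \textnormal{CC}$(t_k)$, and let $x^k\to x^*$. Suppose that $f,g,h$ are tame at $x^*$ and that CC-LICQ holds there. Then $x^*$ is B-stationary for \eqref{CC}. If $f$ and all $g_j$ are convex and $h$ is affine, then $x^*$ is a local minimizer of \eqref{CC}.
\end{theorem}

\begin{proof}
We have $y^k\le e$, and $y_i^k\to0$ for $i\notin I_0$. Hence $|I_0|\ge n-\kappa$, and $x^*$ is feasible. By Lemma~\ref{lem:tame}(b) there is a definable curve of second-order points and multipliers with $x(t)\to x^*$. For small $t$, the active constraints, the support $P$ of $x(t)$ and the signs of all components are constant. After reflecting some coordinates outside $N$, we may assume $x_i>0$ for $i\in P$. Stars denote limits along the curve.

\smallskip\noindent
\emph{The common multiplier:}
Let $\xi_i^\pm,\eta_i,\zeta_i,\delta\ge0$ be the multipliers of $y_i(t\pm x_i)\le t$, $x_i\ge0$, $y_i\ge0$ and $e^\top y\ge n-\kappa$. Absent constraints get the multiplier zero. With $\gamma_i:=(\xi_i^+-\xi_i^-)y_i-\eta_i$, the KKT equations read
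\begin{gather}
   \nabla f+\sum_j\lambda_j\nabla g_j+\sum_j\mu_j\nabla h_j+\gamma=0,\label{kktx}\\
   \xi_i^+(t+x_i)+\xi_i^-(t-x_i)=\delta+\zeta_i .\label{kkty}
\end{gather}
Put $\theta:=\delta/t$. Multiplying \eqref{kkty} by $y_i$ and using complementary slackness gives $\xi_i^++\xi_i^-=\theta y_i$. For $i\in P$ we have $\xi_i^-=\eta_i=0$, and therefore
\begin{equation}\label{gamma}
   \xi_i^+=\theta y_i,\qquad\gamma_i=\theta y_i^2\qquad(i\in P).
\end{equation}
This is the counterpart of the identity behind the proof in \cite{BBCS}.

If $\delta>0$, then \eqref{kkty} shows that $y_i>0$ and $\xi_i^++\xi_i^->0$ for all $i$. So $y_i=t/(t+x_i)$ for all $i$. The budget constraint is then active, which means
\begin{equation}\label{budget}
   \sum_{i\in P}y_i=|P|-\kappa .
\end{equation}
In particular $P\ne\emptyset$, and the sum is a positive integer. Some $l\in P$ thus has $y_l^*\ge1/n$. This index lies in $I_0$ and satisfies $\theta=O(\gamma_l)$.

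For $i\notin I_0$ we have $y_i=O(t)$, and hence $\gamma_i=O(t^2\theta)$. By \eqref{kktx} and CC-LICQ, $(\lambda,\mu,\gamma)=O(1+t^2\theta)$. Since $\theta=O(\gamma_l)$ or $\theta=0$, all of $\theta,\lambda,\mu,\gamma$ are bounded, and so they converge. Moreover, $\gamma_i^*=0$ for $i\notin I_0$.

If $\theta^*=0$, then $\xi_i^\pm\to0$ for all $i$, so that
\begin{equation}\label{free}
   \gamma_i^*=0\ \ (i\notin N),\qquad\gamma_i^*\le0\ \ (i\in N).
\end{equation}
In the next two steps we assume $\theta^*>0$ and show that $\|x^*\|_0=\kappa$.

\smallskip\noindent
\emph{Only one index in $P$ has $y_i^*>0$:}
Call $d\in\R^n$ admissible if $\nabla h^\top d=0$, $\nabla g_j^\top d=0$ for the $g_j$ that are active along the curve, $d_i=0$ for $i\notin P$, and $\sum_{i\in P}y_i^2d_i=0$. With the $y$-components $-y_i^2d_i/t$, such a $d$ is tangent to all active constraints of CC$(t)$. Let $W_0$ be the Hessian of $f+\lambda^\top g+\mu^\top h$, which is bounded. By \eqref{gamma}, the second-order condition gives
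\begin{equation}\label{soc}
   d^\top W_0d\ \ge\ \frac{2\theta}{t}\sum_{i\in P}y_i^3d_i^2\qquad\text{for all admissible }d .
\end{equation}
Because $y_l^*>0$ and $y_i^*=0$ for $i\notin I_0$, the family
\begin{equation}\label{family2}
   \nabla g_j\ \ (j\in I_g),\qquad\nabla h_j\ \ (\text{all }j),\qquad e_i\ \ (i\in I_0\setminus\{l\}),\qquad\sum_{i\in P}y_i^2e_i
\end{equation}
converges to a linearly independent one. Suppose that $y_m^*>0$ for some $m\in P\setminus\{l\}$. Then $m\in I_0$, and there is a bounded $d$ with $d_m=1$ that is orthogonal to all other members of \eqref{family2}. This $d$ is admissible and violates \eqref{soc} for small $t$. Hence $y_i^*=0$ for all $i\in S:=P\setminus\{l\}$.

Now \eqref{budget} forces $y_l^*=1$ and $|S|=\kappa$. With $Y:=\sum_{i\in S}y_i\to0$, it also gives $y_l=1-Y$. Therefore $x_l=tY/(1-Y)=O(tY)$.

\smallskip\noindent
\emph{No component in $S$ tends to zero:}
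For $i\in S$ let $\beta_i$ be the exponent of $y_i$ in Lemma~\ref{lem:tame}(a). Since $x_iy_i=(1+o(1))t$, the exponent of $x_i$ is $1-\beta_i$. Thus $0<\beta_i\le1$, and $\beta_i<1$ if and only if $x_i^*=0$. The exponent of $\gamma_i$ is $2\beta_i$. With $u:=Dx$ we get
\begin{equation}\label{terms}
   D\gamma_i\,u_i=\big(2\theta^*\beta_i(1-\beta_i)+o(1)\big)\,ty_i\quad(i\in S),\qquad D\gamma_l\,u_l=o(tY),
\end{equation}
where the last relation uses $D\gamma=o(1)$. Also $\sum_{i\in P}y_i^2u_i=O(tY)$.

Choose $p=O(tY)$ with $\sum_{i\in P}y_i^2p_i=\sum_{i\in P}y_i^2u_i$ that is orthogonal to all other members of \eqref{family2}. Then $d:=u-p$ is admissible. Differentiate \eqref{kktx} and multiply by $u-2p$. The terms with $D\lambda$ and $D\mu$ vanish, and \eqref{terms} yields
\[
   d^\top W_0d=-\sum_{i\in P}D\gamma_i\,(u_i-2p_i)+p^\top W_0p
   =-2\theta^*t\sum_{i\in S}\beta_i(1-\beta_i)y_i+o(tY).
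\]
Suppose that $x_i^*=0$ for some $i\in S$. The largest of the $y_i$, $i\in S$, has the smallest exponent, which then lies in $(0,1)$. This $y_i$ is at least $Y/\kappa$. So $d^\top W_0d<0$ for small $t$, contradicting \eqref{soc}. Hence $\|x^*\|_0=|S|=\kappa$.

\smallskip\noindent
\emph{B-stationarity:}
Let $x$ be feasible for \eqref{CC} and close to $x^*$. If $\|x^*\|_0=\kappa$, then $x$ has the same support as $x^*$. Otherwise \eqref{free} holds. In both cases $(\gamma^*)^\top(x-x^*)\le0$. Consequently
\[
   \Lambda(x):=f(x)+(\lambda^*)^\top g(x)+(\mu^*)^\top h(x)+(\gamma^*)^\top(x-x^*)\le f(x),
\]
with equality at $x^*$, and $\nabla\Lambda(x^*)=0$ by \eqref{kktx}. This gives $f(x)\ge f(x^*)-o(\|x-x^*\|)$, which implies B-stationarity. In the convex case $x^*$ minimizes $\Lambda$, so $f(x)\ge f(x^*)$.
\end{proof}

The theorem covers local minimizers $(x,y)$ of CC$(t)$, since they are second-order points when $t$ is small and $x$ is near $x^*$. To see this, suppose first that $\sum_it/(t+|x_i|)>n-\kappa$. Then $y$ is a limit of vectors that satisfy all constraints involving $y$ strictly. So $x$ locally solves \eqref{CC} without the cardinality constraint. LICQ holds for that problem, and its multipliers can be extended by zero.

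Otherwise $y_i=t/(t+|x_i|)$ for all $i$, and the budget constraint is active. The coefficients of a vanishing combination of the active gradients satisfy \eqref{gamma}. The estimate following \eqref{budget}, now without $\nabla f$, gives $(\theta,\lambda,\mu,\gamma)=O(t^2|\theta|)$. So these coefficients vanish, and with them $\xi^\pm$ and $\eta$. Thus LICQ holds for CC$(t)$.

As a concrete instance, take the portfolio models of \cite{BBCS} without additional upper bounds:
\[
   \min_x\ \alpha\sqrt{x^\top Qx}-b^\top x\ST e^\top x=1,\quad x\ge0,\quad\|x\|_0\le\kappa,
\]
where $\alpha\ge0$, $b\in\R^n$ and $Q$ is positive definite. The objective is convex, and it is analytic near the simplex. CC-LICQ holds at every feasible point, because $x^*\ne0$. Hence every sequence of second-order points of CC$(t_k)$ with $t_k\downarrow0$ has accumulation points, and all of them give locally optimal sparse portfolios.

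\section{Sharpness and Comparison with Other Methods}\label{sec:examples}

The examples in this section show what happens when an assumption or the method is changed. In each of them the iterates converge to the origin, which is not B-stationary. Except in Example~\ref{ex:mfcq}, the linear independence condition holds there and the $x_2$-axis is a feasible descent direction. We use that a strict local minimizer of a locally uniform limit of continuous functions is a limit of local minimizers of these functions.

\begin{example}[Tameness and the common parameter]\label{ex:smooth}
Consider
\[
   \min\ -x_2+(\ell(x_1)-x_3)^2+(x_3-x_4)^2-x_3x_4\ST0\le x_1\perp x_2\ge0,\quad0\le x_3\perp x_4\ge0,
\]
regularized by $x_1x_2\le t'$ and $x_3x_4\le t$. For $x_1>0$ the best choice of $x_2$ is $t'/x_1$. Substitute $(\ell(x_1),x_3,x_4)=\sqrt t\,(z_1,z_3,z_4)$. The objective divided by $t$ becomes
\[
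   -\frac{t'}{t\,x_1}+\varphi(z),\qquad\varphi(z)=(z_1-z_3)^2+(z_3-z_4)^2-z_3z_4 .
\]
On the set where $z_1>0$, $z_3,z_4\ge0$ and $z_3z_4\le1$, the unique minimizer of $\varphi$ is $(1,1,1)$.

(a) Let $t'=t$, and let $\ell(x_1)=\exp(-1/x_1^2)$ with $\ell(0)=0$. Then
\[
   \frac1{x_1}=\Big(\tfrac12\log\tfrac1t-\log z_1\Big)^{1/2}=\Big(\tfrac12\log\tfrac1t\Big)^{1/2}+o(1)
\]
locally uniformly in $z_1>0$. So NLP$(t)$ has local minimizers with $z\to(1,1,1)$, and these satisfy $x\to0$. Thus Theorem~\ref{thm:main} is false for $C^\infty$ data.

(b) Let $t'=t^2$ and $\ell(x_1)=x_1$. Then $t'/(tx_1)=\sqrt t/z_1\to0$, and again local minimizers converge to $0$. Thus the theorem fails for quadratic data if the pairs have independent parameters.
\end{example}

By Miller's theorem \cite{Mi}, the exponential function is definable in every o-minimal structure on the real field that is not polynomially bounded. Corollary~\ref{cor:main}(a) and Example~\ref{ex:smooth}(a) therefore give a characterization.

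\begin{corollary}
An o-minimal structure on the real field is polynomially bounded if and only if the following holds for every MPCC with definable $C^2$ data: each limit of local minimizers of \textnormal{NLP}$(t_k)$, $t_k\downarrow0$, that satisfies MPCC-LICQ is B-stationary.
\end{corollary}

\begin{example}[Tolerances]
Consider
\begin{equation}\label{lin}
   \min\ -x_2\ST0\le x_1\perp x_2\ge0,
\end{equation}
and let $\varepsilon\to0$ with $\varepsilon/t\to\infty$. Put $x_1=(2t/\varepsilon)^{1/3}$ and $x_2=t/x_1$, so that $x\to0$. Use the exact slacks, the multiplier $1/x_1$ for the product, and zero for the sign constraints. Then $\nabla_xL=(\varepsilon x_1/2,0)$. On the tangent line of the hyperbola, $d^\top\nabla^2_{xx}L\,d=-\varepsilon d_1^2$. These are $(\varepsilon,0)$-second-order points, so $\varepsilon_k=O(t_k)$ cannot be weakened.

The point $x=(t,0)$, with the same rule for the multipliers and with slacks $(t,0,0)$, is a $(0,t)$-second-order point. So $\rho_k=o(t_k)$ cannot be replaced by $\rho_k=O(t_k)$.
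\end{example}

\begin{example}[Constraint qualification]\label{ex:mfcq}
The problem
\[
   \min\ x_3\ST x_3\ge-2x_1-x_2,\quad x_3\ge-x_1-2x_2,\quad0\le x_1\perp x_2\ge0
\]
satisfies the MPCC version of the Mangasarian--Fromovitz condition at the origin. It has the feasible descent direction $(1,0,-1)$ there. For fixed $x_1>0$, the optimal value of NLP$(t)$ is $\max\{-2x_1-t/x_1,\,-x_1-2t/x_1\}$. At $x_1=\sqrt t$ this function has the one-sided derivatives $-1$ and $1$. So $\sqrt t\,(1,1,-3)$ is a strict local minimizer of NLP$(t)$.
\end{example}

\begin{example}[Other methods]
For \eqref{lin}, the regularizations of \cite{KS,LS3} have the feasible set $\{x\ge0\mid\min(x_1,x_2)\le t\}$, and $(2t,t)$ is a local minimizer. The penalty function $-x_2+x_1x_2/t$ has the local minimizer $(2t,0)$ on $\{x\ge0\}$.

The smoothing method of \cite{FP} imposes $G_iH_i=t$. Apply it to the convex quadratic objective
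\[
   -x_2+3x_4+2x_1^2-5x_1x_3+4x_3^2
\]
with the two pairs of Example~\ref{ex:smooth}. For $(x_1,x_3)=t^{1/3}(z_1,z_3)$, the objective equals
\[
   t^{2/3}\big(-1/z_1+3/z_3+2z_1^2-5z_1z_3+4z_3^2\big).
\]
At $(1,1)$ the bracket has gradient zero and the positive definite Hessian $\left(\begin{smallmatrix}2&-5\\-5&14\end{smallmatrix}\right)$. So the points $(t^{1/3},t^{2/3},t^{1/3},t^{2/3})$ are strict local minimizers. Here the multipliers of the two products have opposite signs and can cancel in their sum.
\end{example}

\begin{example}[Cardinality constraints]\label{ex:cc}
Let $n=2$, $\kappa=1$ and $f(x)=x_1^4-(1+x_1)x_2$, and use the relaxation $|x_i|y_i\le t$, $0\le y\le e$, $y_1+y_2\ge1$. For $x_1>t$, the best feasible $x_2$ is $t+t^2/(x_1-t)$. With $x_1=t^{1/3}z$ the objective becomes
\[
   -t+t^{4/3}\big(z^4-z+O(t^{1/3})\big),
\]
locally uniformly in $z>0$. So there are local minimizers with $z\to4^{-1/3}$, and these satisfy $x\to0$. The factor $1-y_i$ in CC$(t)$ can therefore not be omitted.
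\end{example}

\section{Conclusions}

For tame data and under MPCC-LICQ, the Scholtes regularization does not need upper level strict complementarity. Its approximate second-order points have bounded multipliers and S-stationary limits. The reason is that the second-order condition controls the multiplier of the bound shared by all pairs. Polynomial boundedness, the common parameter and the orders of the tolerances are all needed. The smoothing, penalty and regularization methods compared in Section~\ref{sec:examples} do not have this property. A related argument gives a smooth regularization that reaches B-stationary points of cardinality-constrained problems.

We have not carried out numerical tests, and Theorem~\ref{thm:cc} is proved only for exact second-order points. An inexact version of that theorem and extensions to conic complementarity constraints remain open.

\end{document}
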